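\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Lonke's criterion\\ for rotationally symmetric subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lonke described the rotationally symmetric norms on $\R\oplus\ell_2$ that embed isometrically in $L_1$ by a condition of complete monotonicity. We derive this condition by averaging an embedding over a sphere and differentiating. The resulting proof of the criterion needs no smoothness hypothesis.
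\end{abstract}

\section*{Introduction}

This note gives a short proof of the main theorem of \cite{Lonke}, which decides when a rotationally symmetric normed space is an \emph{$L_1$-subspace}, meaning that it admits a linear isometric embedding into $L_1(0,1)$.

\medskip

Let $E$ be a normed plane with a basis $\{e_1,e_2\}$ of unit vectors. Assume that the basis is \emph{sign-symmetric}, so that $\|xe_1+te_2\|$ depends only on $|x|$ and $|t|$. We write $\HH(E)$ for $\R\oplus\ell_2$ with the norm
\begin{equation}\label{norm}
\|(t,a)\|=\bigl\|\,|a|e_1+te_2\bigr\|,
\end{equation}
where $|a|$ is the Euclidean norm of $a$, and $\HH_{n+1}(E)$ for its subspace $\R\oplus\ell_2^n$. These spaces are determined by the \emph{profile}
\[
\varphi(t)=\|e_1+te_2\|,\qquad (t\in\R).
\]
Assuming that $\varphi\in C^2(\R)$ and that $E$ is smooth at $e_2$, Lonke proved that $\HH(E)$ is an $L_1$-subspace exactly when $\varphi''(\sqrt s)$ is completely monotone (\cite{Lonke}, Theorem~2.4).

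\medskip

Section~1 contains an elementary formula for the norm of $E$. In Section~2 we compare our argument with the earlier ones and prove the criterion, with both assumptions removed. The simplification lies in the necessity of the condition. If $\HH_{2m+4}(E)$ embeds in $L_1$, then an average over the sphere shows that $\varphi''(\sqrt s)$ is a positive mixture of the functions $(1-us)_+^m$, whose derivatives alternate in sign. For sufficiency we follow Ryabogin and Zvavitch \cite{RZ}. Section~3 shows that the same average gives the finite-dimensional necessary condition of \cite{Lonke} as well.

\medskip

Scalars are real throughout, and $x_+=\max\{x,0\}$.

\section{Basic properties of the profile}

An even convex function is nondecreasing on $[0,\infty)$. Applied to $x\mapsto\|xe_1+te_2\|$, this gives the triangle inequality for (\ref{norm}), and also the lower bound in
\begin{equation}\label{bounds}
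t\le\varphi(t)\le t+1,\qquad (t\ge0).
\end{equation}
The following lemma is the sign-symmetric case of a formula of Dor (\cite{Dor}, Proposition~1.3). It is needed only for sufficiency. We denote the right derivative of $\varphi$ by $\varphi'_+$.

\begin{tcolorbox}
\begin{lemma}\label{plane}
There are a constant $c\ge0$ and a symmetric random variable $X$ such that $\Prob(|X|\le t)=\varphi'_+(t)$ for $t\ge0$, and
\begin{equation}\label{dor}
\|xe_1+te_2\|=\Ex|xX+t|+c|x|,\qquad (x,t\in\R).
\end{equation}
\end{lemma}
\end{tcolorbox}

\begin{proof}
Since $\varphi$ is even and convex, $\varphi'_+$ is nonnegative, nondecreasing and right-continuous on $[0,\infty)$. By (\ref{bounds}) it tends to $1$. Hence a symmetric $X$ with the stated distribution exists, and $\varphi(t)-t$ decreases to a limit $c\ge0$. For $t\ge0$,
\[
\varphi(t)-c=t+\int_t^\infty\Prob(|X|>r)\,dr=\Ex\max\{|X|,t\}=\Ex|X+t|.
\]
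The last step uses the symmetry of $X$ and the identity $|t+X|+|t-X|=2\max\{|X|,t\}$. Symmetry and homogeneity now give (\ref{dor}) for $x\ne0$. For $x=0$ both sides equal $|t|$.
\end{proof}

\section{Which spaces $\HH(E)$ embed in $L_1$?}

\subsection*{Preliminaries}

A function $\psi\in C^\infty(0,\infty)$ is \emph{completely monotone in $(0,\infty)$} if $(-1)^k\psi^{(k)}\ge0$ for all $k\ge0$. Complete monotonicity \emph{in $[0,\infty)$} requires continuity at $0$ as well. Apart from basic integration and probability, we use one result without proof.

\medskip

\noindent\textbf{Bernstein's theorem} (\cite{SSV}, Theorem~1.4). \emph{If $\psi$ is completely monotone in $(0,\infty)$, there is a positive Borel measure $\mu$ on $[0,\infty)$ such that $\psi(s)=\int e^{-us}\,d\mu(u)$ for all $s>0$.}

\medskip

The proof in \cite{Lonke} first arranges that the embedding maps the axis vector $(1,0)$ to the constant function $1$. This rests on a change of density from \cite{DJP} and on a result of Hardin \cite{Hardin} about supports. The variable $X$ is then a marginal of a rotation-invariant random vector in every dimension. Two theorems of Schoenberg \cite{Schoenberg} describe its characteristic function, and Fourier inversion recovers $\varphi''$. The converse reverses these steps with the help of Bernstein's theorem, and reaches infinite dimensions through the theorem of Bretagnolle, Dacunha-Castelle and Krivine \cite{BDCK}. Of these results we retain only Bernstein's.

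\medskip

Ryabogin and Zvavitch proved sufficiency more directly for $C^2$ profiles, by writing the profile as a Gaussian mixture (\cite{RZ}, Lemma~4.1; the infinite-dimensional embedding for their example is in Section~6 there). Our proof of that direction is a condensed form of theirs, which also allows a singularity of $\varphi$ at $0$.

\medskip

The ingredients of our proof of necessity are classical. Averaging over the rotations about an axis is used for zonoids in \cite{Spins} and for $\ell_p$-sums in (\cite{Lonke}, Proposition~2.1). Kalton and Zymonopoulou \cite{KZ} study embeddings of direct sums through Gaussian averages. Mixtures of truncated powers occur in Williamson's work on multiply monotone functions \cite{Williamson} and in Eaton's on marginals of rotation-invariant distributions \cite{Eaton}. Our observation is that the spherical average of an \emph{arbitrary} embedding already exhibits $\varphi''(\sqrt s)$ as such a mixture. No normalization is required, and each derivative is handled in one fixed dimension, so no passage to the limit is required either.

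\subsection*{An averaging lemma}

\begin{tcolorbox}
\begin{lemma}\label{average}
Let $m\ge1$ be an integer and $n=2m+3$. If $\HH_{n+1}(E)$ is an $L_1$-subspace, then $\varphi\in C^2(0,\infty)$, and there is a finite positive measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{mixture}
\varphi''(\sqrt s)=\int u\,(1-us)_+^m\,d\nu(u),\qquad (s>0).
\end{equation}
\end{lemma}
\end{tcolorbox}

\begin{proof}
Let $\theta$ be uniformly distributed on the sphere $S^{n-1}$. For fixed $v\in\R^n$, the variable $\langle\theta,v\rangle$ is distributed as $|v|\theta_1$. The coordinate $\theta_1$ has density
\[
\kappa(1-r^2)_+^{(n-3)/2}=\kappa(1-r^2)_+^m,
\]
where $\kappa>0$ is a normalizing constant. Put $K(t)=\Ex|t+\theta_1|$. Then $K'(t)=2\Prob(\theta_1\le t)-1$, so
\[
|K'(t)|\le1\qquad\text{and}\qquad K''(t)=2\kappa(1-t^2)_+^m .
\]

Write the embedding as $(t,a)\mapsto tf+\langle a,F\rangle$, where $f\colon(0,1)\to\R$ and $F\colon(0,1)\to\R^n$ are integrable. For every value of $\theta$,
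\[
\varphi(t)=\|(t,\theta)\|=\int_0^1|tf+\langle\theta,F\rangle|\,d\omega .
\]
Take the expectation in $\theta$. With $\lambda=f/|F|$ on the set $\{F\ne0\}$, Tonelli's theorem gives
\begin{equation}\label{key}
\varphi(t)=|t|\int_{\{F=0\}}|f|\,d\omega+\int_{\{F\ne0\}}K(\lambda t)\,|F|\,d\omega .
\end{equation}
Fix $\eps>0$ and let $t>\eps$. The first term is linear there. The first two $t$-derivatives of $K(\lambda t)|F|$ are bounded in absolute value by $|f|$ and $2\kappa\eps^{-2}|F|$ respectively, because $K''(\lambda t)=0$ when $|\lambda|\ge1/\eps$. By dominated convergence $\varphi\in C^2(0,\infty)$, and
\[
\varphi''(t)=2\kappa\int_{\{F\ne0\}}\lambda^2(1-\lambda^2t^2)_+^m\,|F|\,d\omega,\qquad (t>0).
\]
This is (\ref{mixture}), with $\nu$ the image of $2\kappa|F|\,d\omega$ under $\lambda^2$.
\end{proof}

\subsection*{The criterion}

\begin{tcolorbox}
\begin{theorem}\label{main}
Let $E$ be a normed plane with a normalized sign-symmetric basis $\{e_1,e_2\}$, and let $\varphi(t)=\|e_1+te_2\|$. The following are equivalent.
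\begin{enumerate}
\item[\rm(i)] $\HH(E)$ is an $L_1$-subspace.
\item[\rm(ii)] $\HH_{n+1}(E)$ is an $L_1$-subspace for every $n\ge2$.
\item[\rm(iii)] $\varphi\in C^2(0,\infty)$, and $s\mapsto\varphi''(\sqrt s)$ is completely monotone in $(0,\infty)$.
\end{enumerate}
If $\varphi\in C^2(\R)$, they hold if and only if $\varphi''(\sqrt s)$ is completely monotone in $[0,\infty)$.
\end{theorem}
\end{tcolorbox}

\begin{proof}
(i)$\Rightarrow$(ii). Restrict the embedding.

\medskip

(ii)$\Rightarrow$(iii). Given $k\ge0$, apply Lemma~\ref{average} with $m=k+1$. The integrand in (\ref{mixture}) is a $C^k$ function of $(u,s)$, and for $s>\eps$ only the compact interval $0\le u\le1/\eps$ contributes. We may therefore differentiate $k$ times under the integral sign:
\begin{equation}\label{derivative}
(-1)^k\frac{d^k}{ds^k}\bigl(\varphi''(\sqrt s)\bigr)=(k+1)!\int u^{k+1}(1-us)_+\,d\nu(u)\ge0,\qquad (s>0).
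\end{equation}

\medskip

(iii)$\Rightarrow$(i). Take $X$ and $c$ from Lemma~\ref{plane}. On $\R\setminus\{0\}$ the law of $X$ has density $\frac12\varphi''$. By Bernstein's theorem,
\[
\tfrac12\varphi''(r)=\int_{[0,\infty)}e^{-ur^2}\,d\mu(u),\qquad (r\ne0),
\]
for a positive measure $\mu$. The left side is integrable, so $\mu(\{0\})=0$. For $u>0$, the function $e^{-ur^2}$ is $\sqrt{\pi/u}$ times the density of $g/\sqrt{2u}$, where $g$ is a standard Gaussian variable. Hence $X$ is distributed as $Rg$, with $R\ge0$ independent of $g$. Explicitly, the law of $R$ is the image of $\sqrt{\pi/u}\,d\mu(u)$ under $u\mapsto1/\sqrt{2u}$, which has mass $\Prob(X\ne0)$, together with the mass $\Prob(X=0)$ at $0$.

Realize $R$ and standard Gaussian variables $g_1,g_2,\dots$ as independent random variables on $(0,1)$. For $a\in\ell_2$, the series $G_a=\sum a_ig_i$ converges in $L_2$. Its sum is linear in $a$, independent of $R$, and distributed as $|a|g$. Define
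\[
J(t,a)=\bigl(RG_a+t,\ c\sqrt{\pi/2}\,G_a\bigr)\in L_1(0,1)\oplus_1L_1(0,1).
\]
Since $\Ex|g|=\sqrt{2/\pi}$, formula (\ref{dor}) gives
\[
\|J(t,a)\|=\Ex\bigl|\,|a|X+t\bigr|+c|a|=\|(t,a)\|.
\]
The target space is isometric to $L_1(0,1)$, as one sees by splitting the interval in half. This proves (i).

\medskip

Finally, if $\varphi\in C^2(\R)$, then $\varphi''(\sqrt s)$ is continuous at $0$, so the two notions of complete monotonicity agree.
\end{proof}

\begin{remark}
The last assertion contains Theorem~2.4 of \cite{Lonke}. In the generality of Theorem~\ref{main}, it is not always possible to map the axis vector to a constant function. For $E=\ell_1^2$ with its standard basis, $\varphi(t)=1+|t|$ satisfies (iii). But in any embedding the images $f$ of $(1,0)$ and $h$ of $(0,a)$ satisfy $\|f\pm h\|_1=\|f\|_1+\|h\|_1$, and so have disjoint supports.
\end{remark}

\section{A finite-dimensional consequence}

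The next statement is announced in the introduction of \cite{Lonke}, and is treated in Section~3 of that paper by inverting the cosine transform of smooth functions. It can be read off from the formulas above.

\begin{tcolorbox}
\begin{proposition}
If $N\ge2$ and $\HH_{2N}(E)$ is an $L_1$-subspace, then the distributional derivative
\[
(-1)^{N-1}\frac{d^{N-1}}{ds^{N-1}}\bigl(\varphi''(\sqrt s)\bigr)
\]
is a positive measure on $(0,\infty)$.
\end{proposition}
\end{tcolorbox}

\begin{proof}
If $N\ge3$, Lemma~\ref{average} applies with $m=N-2$, so (\ref{derivative}) holds with $k=N-3$. The integral in (\ref{derivative}) is a convex function of $s$, and its second derivative is therefore a positive measure.

If $N=2$, the derivation of (\ref{key}) remains valid with $n=3$, and $\theta_1$ is uniform on $[-1,1]$. One differentiation gives
\[
\varphi'(t)=\int_{\{F=0\}}|f|\,d\omega+\int_{\{F\ne0\}}\min\{|\lambda|t,1\}\,|f|\,d\omega,\qquad (t>0).
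\]
Thus $\varphi'$ is concave on $(0,\infty)$. Its distributional derivative $\varphi''$ is then a nonincreasing function, and so is $\varphi''(\sqrt s)$.
\end{proof}

\end{document}
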